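# Unbounded Probabilistic CTL Is Universal

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which behaviours a formula of probabilistic computation-tree logic (PCTL) can enforce. Up to bisimilarity and the hiding of auxiliary propositions, a Markov chain is the only model of some formula if and only if it is hyperarithmetical and of bounded branching. For computable chains of bounded branching, a safety formula suffices. We also characterize the almost-sure properties and the sets of probabilities that can be enforced. Finally, we show that satisfiability is undecidable for positive formulae whose only temporal operator is "until with probability greater than 1/2".

## 1 Introduction

Probabilistic CTL (PCTL) [15, 16] is the standard branching-time logic for Markov chains. Its formulae compare the probabilities of "next" (**X**) and "until" (**U**) events with rational thresholds. Anyone who wants to check a specification for consistency, or to build a system from it, needs to know how complicated the models of a formula can be forced to be.

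For CTL the answer is classical: every satisfiable formula has a finite model of exponential size [13]. For qualitative PCTL, where the thresholds are 0 and 1, infinite models may be necessary, but they have finite descriptions [5]. Křetínský and Rotar [20] bounded the size and shape of models for several quantitative fragments without step bounds. They also exhibited a formula that enforces a more complicated shape, and they left the pure **U**-fragment open. Chodil and Kučera later proved that finite satisfiability is undecidable [8] and that general satisfiability is $\Sigma^1_1$-hard, even with the operators **F** and **G** only [9]. Thus models can be forced to contain encoded computations of a counter machine. This does not tell us which probabilistic systems can themselves be specified.

In this paper, we answer that question. A formula *specifies* a Markov chain $M$ if it is satisfiable and each of its models, with the auxiliary propositions hidden, is bisimilar to $M$. This requires exact agreement at every step, so no time can be set aside for auxiliary computation. It is known that every satisfiable formula has a model of bounded branching [5]. We show that this is the only structural restriction.

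**Contribution.** We prove the following.

- A Markov chain can be specified if and only if it is bisimilar to a hyperarithmetical chain of bounded branching. Every computable chain of bounded branching is specified by a safety formula. One fixed formula with two variable thresholds suffices for each alphabet and branching degree.
- We characterize the stochastic processes, the almost-sure properties of runs, and the sets of probability vectors that can be enforced, both in PCTL and in its safety fragment. As a consequence, no bisimulation-invariant extension of PCTL with decidable model checking has Craig interpolation.
- Finite and general satisfiability are undecidable for the pure **U**-fragment, already with the single operator $\mathbf U_{>1/2}$. The formulae of [8, 9] use $\mathbf G_{=1}$ and exact probability constraints, and our result shows that neither is needed. It carries over to time-bounded formulae in continuous time.

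All formulae on discrete-time chains are free of step bounds. The constructions behind the characterizations are given in full in Section 3. The converse directions and the result on the **U**-fragment are sketched there and proved in the Appendix.

### 1.1 Further related work

Decidable cases of satisfiability include step-bounded PCTL [6], models of a given size [3], and finite satisfiability for progressive fragments [7]. Strategy synthesis for PCTL is undecidable [4]. Safety fragments are studied in [18]. Characteristic formulae for finite-state probabilistic processes are known in a probabilistic $\mu$-calculus [12].

The closest works are [8, 9]. From them we take the idea of using cyclic markers and threshold formulae to impose linear relations between a state and its successors. Their proofs keep counter values at vertices of a convex set, so that averaging cannot destroy them. We instead let each run carry a computation and verify it in expectation. Comparing two words through the squared difference of their numerical values is familiar from probabilistic automata [23, 24]. The encoding of infinite computations by word equations with a regular constraint appears in [14].

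Our main theorem is analogous to finite axiomatizability with additional predicates [11] and to Hochman's simulation of effective subshifts by subshifts of finite type [17].

## 2 Preliminaries

### 2.1 Markov chains

**Definition 1 (Markov chain).** A *Markov chain* over a finite alphabet $\Sigma$ is a tuple $M=(S,P,s_0,L)$ with a countable set $S$ of states, a stochastic matrix $P$, an initial state $s_0$ and a labelling $L:S\to\Sigma$. We discard states that are not reachable from $s_0$.

We write $\mathbb P_s$ and $\mathbb E_s$ for probability and expectation over the runs $\pi_0\pi_1\cdots$ with $\pi_0=s$. For a bounded function $r$ on $S$, let $\bar r(s)=\sum_tP(s,t)r(t)$. The *trace* of a run is $L(\pi_0)L(\pi_1)\cdots$. Its distribution from $s_0$ is the *law* of $M$.

A *process* is a Borel probability measure $\mu$ on $\Sigma^\omega$ whose first letter is almost surely constant. We write $\mu(w)$ for the probability of the prefix $w$. Every process $\mu$ is the law of a tree $T_\mu$. Its states are the non-empty words $w$ with $\mu(w)>0$, labelled by their last letters, and $P(w,wa)=\mu(wa)/\mu(w)$.

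Two chains are *bisimilar* if their initial states are related by an equivalence under which related states have the same label and the same probability of moving into each class [21]. Bisimilar chains have the same law, and every chain is bisimilar to its unfolding. The *reduct* of a chain over $\Sigma\times\Gamma$ is obtained by erasing the $\Gamma$-component of the labels.

A *$k$-ary presentation* assigns to each $u\in[k]^*$ a letter and a probability distribution $p_u$ on $[k]=\{1,\dots,k\}$. Its chain starts in the empty word and moves from $u$ to $ui$ with probability $p_u(i)$.

The following standard fact does not require $C$ to be closed.

**Lemma 1.** *If a bounded random vector $Y$ lies almost surely in a convex set $C\subseteq\mathbb R^d$, then $\mathbb EY\in C$.*

*Proof.* Otherwise some non-zero linear function $\gamma$ satisfies $\gamma\ge\gamma(\mathbb EY)$ on $C$. Then $\gamma(Y)=\gamma(\mathbb EY)$ almost surely. Intersect $C$ with this hyperplane and use induction on $d$. ∎

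### 2.2 Probabilistic Computation Tree Logic

**Definition 2 (PCTL).** Formulae in negation normal form are given by
$$\Phi::=a\mid\neg a\mid\Phi\wedge\Phi\mid\Phi\vee\Phi\mid\mathbf X_{\rhd q}\Phi\mid\Phi\,\mathbf U_{\rhd q}\,\Phi\mid\Phi\,\mathbf W_{\rhd q}\,\Phi,$$
where $a$ is an atomic proposition, $\rhd\in\{\ge,>\}$ and $q\in[0,1]\cap\mathbb Q$. A *safety formula* uses only the temporal operators $\mathbf X_{\ge q}$ and $\mathbf W_{\ge q}$.

A temporal formula holds in $s$ if the runs from $s$ that satisfy its path formula have probability $\rhd\,q$; see [1]. The weak until $\psi\,\mathbf W\,\xi$ means that $\psi\,\mathbf U\,\xi$ holds or $\psi$ holds forever. We abbreviate $\mathit{true}\,\mathbf U_{\ge1}\psi$ by $\mathbf F_{=1}\psi$, and $\psi\,\mathbf W_{\ge1}\mathit{false}$ by $\mathbf G_{=1}\psi$. A *model* is a chain whose initial state satisfies the formula.

We code a finite alphabet by a surjection from the valuations of finitely many propositions. Every set of letters is then a propositional formula. Our formulae speak about a *visible* alphabet $\Sigma$ and an *auxiliary* alphabet $\Gamma$.

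**Definition 3 (Specification).** $\mathrm{Mod}(\phi)$ is the class of chains over $\Sigma$ that are bisimilar to the reduct of a model of $\phi$, and $\mathrm{Law}(\phi)$ is the set of their laws. The formula *specifies the chain* $M$ if $\mathrm{Mod}(\phi)$ is the bisimilarity class of $M$. It *specifies the process* $\mu$ if $\mathrm{Law}(\phi)=\{\mu\}$.

### 2.3 Effective descriptions

We use the usual lightface classes [22]. Let $R$ range over decidable sets of non-empty words. A set $K\subseteq\Sigma^\omega$ is

- $\Pi^0_1$ if, for some $R$, it consists of the words with no prefix in $R$;
- $\Pi^0_2$ if, for some $R$, it consists of the words with infinitely many prefixes in $R$;
- $\Sigma^1_1$ if it is the projection of a $\Pi^0_2$ subset of $(\Sigma\times\{0,1\})^\omega$.

Equivalently, a $\Sigma^1_1$ set is defined by an existential quantifier over the reals followed by an arithmetical condition. This also applies to subsets of $\mathbb N$ and of $[0,1]^d$. For subsets of $[0,1]^d$, the class $\Pi^0_1$ consists of the effectively closed sets.

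A set $D\subseteq\mathbb N$ is *hyperarithmetical* if $D$ and its complement are $\Sigma^1_1$. In that case the singleton containing its characteristic sequence is $\Sigma^1_1$. A presentation or a process is *computable* if a program outputs its labels and approximates its probabilities, $p_u(i)$ or $\mu(w)$, to any given precision. It is *hyperarithmetical* if a program does so with a hyperarithmetical oracle.

## 3 Results

Our main result is the following.

**Theorem 1.** *A Markov chain is specified by a PCTL formula if and only if it is bisimilar to the chain of a hyperarithmetical $k$-ary presentation for some $k$. The formula can be chosen with nesting depth two and with the thresholds $1/2$ and $1$ only. From a program for a computable presentation, one can compute such a formula in the safety fragment.*

Table 1 summarizes the accompanying characterizations. They all rest on the simulation theorem of Section 3.1. Section 3.5 treats the **U**-fragment.

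| What is enforced | Safety formulae | All formulae | Section |
|---|---|---|---|
| a process | computable | hyperarithmetical | 3.2 |
| an almost-sure property | $\Pi^0_1$ | $\Sigma^1_1$ | 3.3 |
| a set of probability vectors | finite unions of convex $\Pi^0_1$ sets | finite unions of convex $\Sigma^1_1$ sets | 3.4 |

*Table 1. Each entry is an exact characterization.*

### 3.1 Simulation of linear systems and computations

**Definition 4 (Linear system).** A *linear system* over $\Sigma$ with $d$ *registers* is a finite list of constraints $\gamma(r(s),\bar r(s))\ge0$, where $\gamma$ is affine with rational coefficients. Each constraint is imposed either on all states with a given letter or on the initial state. A *solution* on a chain is a function $r:S\to[0,1]^d$ that satisfies all constraints.

Systems can be conjoined by using disjoint registers. For a set $B$ of letters, we can add a register that equals $r_i$, or $1$, on $B$ and equals $0$ elsewhere. Hence constraints may mention the sum $\sum_{t:L(t)\in B}P(s,t)r_i(t)$ and the probability that the next letter is in $B$. In particular, a system can forbid letters, initial letters, and pairs of consecutive letters.

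**Theorem 2.** *Given a linear system $\Lambda$ over $\Sigma$ and a $\Pi^0_2$ set $K\subseteq\Sigma^\omega$, one can compute a formula $\phi$ such that:*

1. *the reduct of every model of $\phi$ has a solution of $\Lambda$, and its trace lies in $K$ almost surely;*
2. *every chain with these two properties belongs to $\mathrm{Mod}(\phi)$.*

*The formula has nesting depth two and thresholds $1/2$ and $1$. If $K$ is given as a $\Pi^0_1$ set, then $\phi$ is a safety formula.*

The proof has three steps. We express expectations by probabilities, then linear systems by expectations, and finally word equations by linear systems.

For the first step, let the letters have a component $z\in\{0,\dots,N-1\}$, called the *dial*. A *ballot* $(\alpha,V)$ consists of a formula $\alpha$ and a function $V$ from letters to $\{-1,-1+2/N,\dots,1\}$ that equals $-1$ in every state satisfying $\alpha$. Any finitely many rational values in $[-1,1]$ are available for a suitable $N$.

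The *deciding state* of a run is its first state that violates $\alpha$. The *vote* of the run is the value of $V$ there, and it is $-1$ if there is no such state. Define
$$\langle\alpha,V\rangle_\rhd:=\bigwedge_{\kappa=0}^{N-1}\alpha\,\mathbf U_{\rhd1/2}\,\beta_\kappa,$$
where $\beta_\kappa$ holds in the letters with $(z+\kappa)\bmod N<N(1+V)/2$.

**Lemma 2.** *If $s\models\langle\alpha,V\rangle_\rhd$, then the expected vote from $s$ is $\rhd\,0$. The converse holds if the deciding state exists almost surely and its dial is uniform and independent of the vote.*

*Proof.* No state satisfies both $\alpha$ and $\beta_\kappa$. So a run with vote $v$ satisfies exactly $N(1+v)/2$ of the $N$ path formulae, whatever its dial is. The average of their probabilities is therefore $(1+\mathbb E_sv)/2$. Under the additional assumption, all $N$ probabilities are equal. ∎

**Lemma 3.** *Theorem 2 holds for $K=\Sigma^\omega$, with a safety formula.*

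*Proof.* An auxiliary letter consists of a *phase* $j\in\mathbb Z_3$, two vectors $e,e^-\in\{0,1\}^d$, and a dial. Using $\mathbf G_{=1}$ and $\mathbf X_{=1}$, we require that each transition increases the phase by one and copies $e$ to $e^-$.

Scale each constraint so that $|\gamma|\le1$ on $[0,1]^{2d}$. In each state of phase $j$ on which $\gamma$ is imposed, we require $\langle\alpha,V\rangle_\ge$. Here $\alpha$ says that the phase is not $j+2$, and $V=\gamma(e^-,e)$ on the letters of phase $j+2$. The deciding state is always $\pi_2$. We may therefore replace **U** by **W**, which gives a safety formula of depth two.

In a model, put $r(s)=\mathbb E_s[e(\pi_1)]$. Since $\gamma$ is affine, the expected vote is
$$\mathbb E_s[\gamma(e(\pi_1),e(\pi_2))]=\gamma(r(s),\bar r(s)).\tag{1}$$
By Lemma 2, $r$ is a solution.

Conversely, let $r$ be a solution on $M$. Take as states the pairs of a state of $M$ and an auxiliary letter. From a pair with first component $s$, draw independently a successor of $s$ in $M$, a vector $e$ with mean $r(s)$, and a uniform dial. Update the phase and $e^-$ as required. The reduct of this chain is bisimilar to $M$. Equation (1) holds again, so the chain is a model by Lemma 2. ∎

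**Lemma 4.** *Let $g,h:\Sigma\to\{1,\dots,m\}^*$ be morphisms. There is a linear system with the following property. If the trace $\tau$ of a chain almost surely has infinite images $g(\tau)$ and $h(\tau)$, then the chain has a solution if and only if $g(\tau)=h(\tau)$ almost surely.*

*Proof.* Let $\mathrm{val}(x_1x_2\cdots)=\sum_ix_i(m+1)^{-i}\in[0,1]$. This is injective on infinite words, since the digit $0$ is not used. Put $u=\mathrm{val}(g(\tau))$, $v=\mathrm{val}(h(\tau))$ and
$$Y(\tau)=(1,u,v,u^2,uv,v^2)^{\mathsf T}.$$
Prepending a finite word $x$ to $\tau$ replaces $(u,v)$ by $(u_x+c_xu,\;v_x+c'_xv)$. Here $u_x,v_x$ are the values of $g(x),h(x)$, and
$$c_x=(m+1)^{-|g(x)|},\qquad c'_x=(m+1)^{-|h(x)|}.$$
Let $H_x$ be the rational matrix of this substitution on the six monomials. Then $Y(x\tau)=H_xY(\tau)$ and $H_{xy}=H_xH_y$. The first column of $H_x$ is $Y(x)$, and all other entries lie between $0$ and $2\max(c_x,c'_x)$.

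The system requires $r_1(s)=1$ and $r(s)=H_{L(s)}\bar r(s)$ in all states. In the initial state it requires $r_4-2r_5+r_6=0$.

The function $s\mapsto\mathbb E_s[Y(\tau)]$ satisfies the first two conditions. Conversely, they imply
$$r(s_0)=\mathbb E_{s_0}\big[H_{L(\pi_0)\cdots L(\pi_{n-1})}\,r(\pi_n)\big]\quad\text{for all }n.$$
Since both images are infinite, the integrand converges to $Y(\tau)$, and it is bounded. Thus $r(s_0)=\mathbb E_{s_0}[Y(\tau)]$. The initial condition therefore says exactly that $\mathbb E_{s_0}[(u-v)^2]=0$. ∎

*Proof of Theorem 2.* We use deterministic *queue machines* with a one-way input. A rule $(c,x,a,y,c')$ applies in control state $c$. It removes the symbol $x$ from the head of the queue, reads $a\in\Sigma\cup\{\varepsilon\}$, appends the non-empty word $y$, and enters $c'$. The pair $(c,x)$ determines whether a letter is read, and together with that letter it determines the rule. A computation begins with a start rule, which only appends the initial content of the queue and cannot be used again. Such machines simulate Turing machines in the standard way. They rotate the tape through the queue, hold a few cells in the control, and add a blank in each rotation.

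Let $R$ be the decidable set that defines $K$. Take a queue machine that reads its input letter by letter and decides, after each letter, whether the prefix read so far is in $R$. If it is, the machine executes a rule marked as a *signal*. On every input, the machine runs forever and reads all letters.

Extend the letters by a rule, and add the following conditions to $\Lambda$.

- (a) The first rule is the start rule, and consecutive rules agree on the control state.
- (b) The word of all removed symbols equals the word of all appended symbols.
- (c) The word of all letters read equals the $\Sigma$-component of the trace.

Conditions (b) and (c) are expressed by Lemma 4. If $K$ is $\Pi^0_1$, we also forbid signals and apply Lemma 3. If $K$ is $\Pi^0_2$, we apply Lemma 3 and add the conjunct $\mathbf G_{=1}\mathbf F_{=1}\mathit{signal}$. This conjunct says that signals almost surely occur infinitely often.

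Consider a model. Both words in (b) are infinite, so they are almost surely equal. On such a run, let $\rho_0\rho_1\cdots$ be the sequence of rules. For $n\ge1$, the rule $\rho_n$ removes the $n$th appended symbol. That symbol was appended by one of $\rho_0,\dots,\rho_{n-1}$, because each rule appends at least one symbol. Hence the sequence is a computation of the machine on some input, and so it reads infinitely many letters.

Now Lemma 4 applies to (c). It shows that this input is almost surely the $\Sigma$-component of the trace. The condition on signals places that word in $K$.

Conversely, suppose that $M$ has a solution of $\Lambda$ and its trace is almost surely in $K$. Unfold $M$. Label each path $\pi_0\cdots\pi_n$ with the rule $\rho_n$ of the computation on inputs beginning with $L(\pi_0)\cdots L(\pi_n)$. This is well defined, since a rule reads at most one letter. Conditions (a)–(c) hold on all runs, and the condition on signals holds almost surely. Lemmas 4 and 3 give a model whose reduct is bisimilar to $M$. ∎

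### 3.2 Specifying processes and Markov chains

We first treat processes and then deduce Theorem 1.

**Theorem 3.** *A process $\mu$ is specified by a formula if and only if it is hyperarithmetical, and by a safety formula if and only if it is computable. In both cases the formula can be chosen to specify the chain $T_\mu$.*

Each transition probability has infinitely many digits, and a new one is needed at every step. A single run cannot compare all of them with its finitely many registers. We therefore let a hidden fair coin decide at each step whether to continue the current comparison or to start a new one. Every comparison reaches every precision with positive probability, and this is enough.

*Proof.* We give the construction here and prove the converse in Appendix A. Let $\mu$ be computable from a hyperarithmetical set $D$. Choose a non-empty $\Pi^0_2$ set $Z\subseteq(\{0,1\}^2)^\omega$ all of whose elements have the characteristic sequence of $D$ as their first component.

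A letter consists of a visible letter $\sigma$, a flag $f\in\{\mathit{new},\mathit{old}\}$, a bit $b_a$ for each $a\in\Sigma$, and two bits forming the *oracle track*. Let $K$ consist of the traces that satisfy the following.

- The oracle track is in $Z$, and $\mu(\sigma_0)=1$.
- Let $n,j\ge1$, $f_n=\mathit{new}$ and $f_{n+1}=\dots=f_{n+j-1}=\mathit{old}$. Then for every $a\in\Sigma$,
$$\delta\,\mu(w)\le\mu(wa)\le(\delta+2^{-j})\,\mu(w),\tag{2}$$
where $w=\sigma_0\cdots\sigma_{n-1}$ and $\delta=\sum_{i<j}b_{a,n+i}2^{-i-1}$.

When the oracle track is in $Z$, any violation of the remaining conditions is detected by a finite computation that uses this track as its oracle. So $K$ is the intersection of the condition $Z$ with a $\Pi^0_1$ set, and it is $\Pi^0_2$. If $\mu$ is computable, we omit the oracle track, and $K$ is $\Pi^0_1$.

The system $\Lambda$ has registers $y_a$ for $a\in\Sigma$. In every state $s$ it requires
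$$\sum_{t\ \mathit{new}}P(s,t)=\tfrac12,\qquad y_a(s)=\tfrac12b_a(s)+\sum_{t\ \mathit{old}}P(s,t)\,y_a(t),$$
$$\sum_{t:\,\sigma(t)=a}P(s,t)=2\sum_{t\ \mathit{new}}P(s,t)\,y_a(t).$$
Let $\phi$ be given by Theorem 2.

*Every model has a reduct bisimilar to $T_\mu$.* Consider a path from $s_0$ to a state $s$ whose visible trace $w$ has $\mu(w)>0$. Extend it at random by states $t_0,t_1,\dots$, where $t_0$ is new and all later states are old, using the transition probabilities $2P$. These are probability distributions by the first constraint. The other two constraints give, for every $j\ge1$,
$$\sum_{t:\,\sigma(t)=a}P(s,t)=\mathbb E[y_a(t_0)]=\mathbb E\Big[\sum_{i<j}b_a(t_i)2^{-i-1}+2^{-j}y_a(t_j)\Big].$$
Each finite extension that can occur has positive probability in the model. It is thus a prefix of a run whose trace is in $K$. By (2), the expression in the last bracket is within $2^{-j}$ of $\mu(wa)/\mu(w)$. Letting $j\to\infty$, we see that the next visible letter after $s$ is $a$ with probability exactly $\mu(wa)/\mu(w)$.

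By induction, every path has a visible trace with $\mu(w)>0$. Mapping each path to its visible trace therefore gives a bisimulation between the unfolded reduct and $T_\mu$.

*The formula is satisfiable.* Run $T_\mu$ together with independent fair flags, starting with $\mathit{old}$, and follow a fixed element of $Z$ on the oracle track. Fix a binary expansion of each $\mu(wa)/\mu(w)$. When a new flag follows the visible word $w$, let $b_a$ start to list the digits of that expansion, and continue until the next new flag. Let $y_a$ be the value of the rest of the expansion, beginning with the current digit. Before the first new flag, put $b_a=y_a=0$. This solves $\Lambda$, and all traces lie in $K$. So Theorem 2 provides a model. ∎

*Proof of Theorem 1, "if".* Given a $k$-ary presentation, add to the label of each node the last direction taken, with direction $1$ at the root. The law $\mu$ of this chain over $\Sigma\times[k]$ is computable from the presentation, and the chain is isomorphic to $T_\mu$. Apply Theorem 3 and declare the direction auxiliary. For a computable presentation, all steps are effective. ∎

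*Proof sketch of the converses.* Being a model of a fixed formula is an arithmetical condition. If all models agree on a property, we can express it both by "in some model" and by "in all models", so it is hyperarithmetical. For Theorem 1, we apply this to a canonical presentation of a model of bounded branching. For safety formulae, compactness gives computability. ∎

**Example 1.** The Pólya urn, observed through the colours drawn, is specified by a safety formula. So is the chain that prints $a$ with probability $1/\pi$ at prime times and never at other times. The deterministic chain that prints the truth values of all sentences of arithmetic is specified by a formula, but by no safety formula. A chain whose initial state has infinitely many pairwise non-bisimilar successors cannot be specified.

Chodil and Kučera [8] give a fixed formula that enforces arbitrarily large finite models when two thresholds vary. In fact, two thresholds can select any computable model. We write $\mathbf X_{=x}c$ for $\mathbf X_{\ge x}c\wedge\mathbf X_{\ge1-x}\neg c$.

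**Corollary 1.** *For all $\Sigma$ and $k$, there is a safety formula $\upsilon$ with auxiliary propositions $c_1,c_2$ such that every chain with a computable $k$-ary presentation is specified by $\upsilon\wedge\mathbf X_{=x}c_1\wedge\mathbf X_{=x^2}c_2$ for some rational $x$.*

*Proof.* In the construction over $\Sigma\times[k]$, replace the oracle track by a track $o\in\{1,2\}^\omega$. Let $K$ require the following: if $o$ begins with $2^n1$, then the approximations of $\mu$ output by program number $n$ refute neither $\mu(\sigma_0)=1$ nor an instance of (2). This is a $\Pi^0_1$ set.

As in Lemma 4, add registers for the expectations of $\mathrm{val}(o)$ and $\mathrm{val}(o)^2$. In the initial state, equate them with the probabilities of $\mathbf Xc_1$ and $\mathbf Xc_2$. Let $\upsilon$ be the resulting formula.

Let program $n$ compute $\mu$, and put $x=\mathrm{val}(2^n1^\omega)$. In any model, $\mathrm{val}(o)$ has mean $x$ and variance zero. So $o=2^n1^\omega$ almost surely, and the proof of Theorem 3 applies. For satisfiability, use this track and draw $c_1,c_2$ independently with probabilities $x,x^2$. ∎

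### 3.3 Specifying almost-sure properties

For a set $K$ of words, $\mu(K)=1$ means that $K$ contains a Borel set of measure one.

**Theorem 4.** *For $K\subseteq\Sigma^\omega$, there is a formula $\phi$ with $\mathrm{Law}(\phi)=\{\mu\mid\mu(K)=1\}$ if and only if $K$ is $\Sigma^1_1$. There is such a safety formula if and only if $K$ is $\Pi^0_1$.*

*Proof.* For $\Pi^0_1$ sets, apply Theorem 2 with the empty system. Otherwise write $K$ as the projection of a $\Pi^0_2$ set $K'$. By shifting the additional track, we may assume that its first bit is always $0$. Apply Theorem 2 to $K'$ and hide this track. Then all laws give $K$ probability one.

Now let $\mu(K)=1$. The Jankov–von Neumann theorem [19, Theorem 18.1] gives a universally measurable right inverse $K\to K'$ of the projection. The image of $\mu$ under this map is a process $\nu$ with $\nu(K')=1$ and marginal $\mu$. Theorem 2, applied to $T_\nu$, gives $\mu\in\mathrm{Law}(\phi)$. The "only if" parts are in Appendix A. ∎

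Since non-emptiness of $\Pi^0_2$ sets is $\Sigma^1_1$-hard, this construction also recovers the high undecidability of full PCTL [8, 9]. A further consequence concerns interpolation.

**Corollary 2.** *There are PCTL formulae $\phi_0,\phi_1$ that share a single proposition $a$, satisfy $\phi_0\Rightarrow\neg\phi_1$, and have the following property. Every bisimulation-invariant property $\theta$ over $\{a\}$ with $\phi_0\Rightarrow\theta\Rightarrow\neg\phi_1$ is undecidable on finite deterministic chains.*

*Proof.* Let $E_0,E_1\subseteq\mathbb N$ be disjoint computably enumerable sets that no decidable set separates. Apply Theorem 4 to the sets $\{\{a\}^n\emptyset^\omega\mid n\in E_i\}$, with disjoint auxiliary propositions. The finite deterministic chain with trace $\{a\}^n\emptyset^\omega$ satisfies $\theta$ if $n\in E_0$, and violates it if $n\in E_1$. ∎

### 3.4 Specifying sets of probabilities

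Let $\Sigma=2^{\mathcal A}$ for a finite set $\mathcal A$ of propositions. Define $\mathrm{Val}(\phi)\subseteq[0,1]^{\mathcal A}$ as the set of vectors $(\mathbb P_{s_0}(\mathbf Xa))_{a\in\mathcal A}$ attained in models of $\phi$.

**Theorem 5.** *The sets $\mathrm{Val}(\phi)$ are exactly the finite unions of convex $\Sigma^1_1$ sets. For safety formulae, they are exactly the finite unions of convex $\Pi^0_1$ sets.*

*Proof.* Unions correspond to disjunctions, so let $C$ be one convex set. Extend the letters by a digit vector $b\in\{0,1\}^{\mathcal A}$ and one further bit. Choose a $\Pi^0_2$ condition $K$ on these two tracks whose projection to the digits is the set of binary expansions of points of $C$. If $C$ is $\Pi^0_1$, we can choose $K$ to be $\Pi^0_1$.

Let $\Lambda$ require $y(s)=(b(s)+\bar y(s))/2$ in all states, and $\mathbb P_{s_0}(\mathbf Xa)=y_a(s_0)$ for all $a\in\mathcal A$. Apply Theorem 2.

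In a model, $y(s_0)$ is the expectation of the point written on the digit track. This point is almost surely in $C$, so $y(s_0)\in C$ by Lemma 1. To attain a given $x\in C$, follow a fixed element of $K$ that represents $x$, and draw the visible letters with marginals $x$. Appendix A shows that every $\mathrm{Val}(\phi)$ has the stated form. ∎

### 3.5 Satisfiability for $\mathbf U_{>1/2}$

We now turn to the pure **U**-fragment, restricted to a single strict threshold.

**Definition 5.** $\mathbf U_{>1/2}$-formulae are given by
$$\Phi::=a\mid\neg a\mid\Phi\wedge\Phi\mid\Phi\vee\Phi\mid\Phi\,\mathbf U_{>1/2}\,\Phi.$$

It is undecidable whether a probabilistic finite automaton with rational probabilities accepts some word with probability greater than $1/2$; see [10] and [24, Theorem 1].

**Theorem 6.** *From such an automaton, one can compute a $\mathbf U_{>1/2}$-formula of nesting depth two that has a finite model if some word is accepted with probability greater than $1/2$, and has no model otherwise. Hence finite and general satisfiability are undecidable for this fragment.*

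*Proof sketch.* The labels along a run spell a word. Inner ballots bound a vector of expectations in each state by the matrix of its letter, applied to the vectors of its successors. An outer ballot asks that the inner ballots hold until the run exits.

Without $\mathbf G_{=1}$, we cannot prevent runs from violating this structure. We choose the votes so that each violation loses in one ballot at least as much as it gains in the others. If no word is accepted with probability greater than $1/2$, the expected votes then cannot all be positive. The details are in Appendix B. ∎

In the continuous-time logic CSL [2], $\mathbf U^{\le1}$ denotes until with time bound one.

**Corollary 3.** *Finite and general satisfiability over continuous-time Markov chains are undecidable for positive CSL formulae whose only temporal operator is $\mathbf U^{\le1}_{>1/2}$.*

*Proof.* Add the time bound to every operator of the formula of Theorem 6. If a continuous-time chain satisfies the result, then by monotonicity its embedded jump chain satisfies the original formula. Conversely, take a finite model of the original formula and let its steps occur at a common rate. As the rate grows, the time-bounded probabilities converge to the unbounded ones. All thresholds are strict, so for a large rate each subformula holds in the same states as before. ∎

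## 4 Discussion, Conclusion, and Future Work

With auxiliary propositions, PCTL can prescribe the exact behaviour of any probabilistic program with finitely many outputs and boundedly many outcomes per step. This needs only safety formulae of depth two with the thresholds $1/2$ and $1$. One further conjunct of the form $\mathbf G_{=1}\mathbf F_{=1}a$ extends the range to all hyperarithmetical chains of bounded branching. Hence any class of chains that contains a model of every satisfiable formula must contain all of these chains, up to bisimilarity and hiding. In particular, some specifications determine their visible behaviour uniquely and still have no implementation as a program.

Our constructions use next and until, so they do not apply directly to the logic PCTL(**F**,**G**) of [20]. We also have not characterized arbitrary classes of models. We suggest the following tasks:

- to determine which behaviours PCTL(**F**,**G**) can specify up to stuttering;
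- to characterize the chains specified by safety formulae, where we have an exact answer only for processes;
- to find an intrinsic description of all classes $\mathrm{Mod}(\phi)$.

## A Full Proofs of the Converse Directions

Fix a formula $\phi$. A countable chain can be coded by a real, and being a model of $\phi$ is an arithmetical condition on the code. Indeed, the probability of a next or until event is a supremum of finite sums of finite products, and a weak until is the complement of an until.

An *annotation* of a chain assigns a set $[\psi]$ of states to each subformula $\psi$, subject to the following conditions.

- The initial state is in $[\phi]$.
- For a literal $\psi$, all states in $[\psi]$ satisfy $\psi$.
- $[\psi\wedge\xi]\subseteq[\psi]\cap[\xi]$ and $[\psi\vee\xi]\subseteq[\psi]\cup[\xi]$.
- If $s\in[\psi\,\mathbf U_{\rhd q}\,\xi]$, then $\mathbb P_s([\psi]\,\mathbf U\,[\xi])\rhd q$, and likewise for **W** and **X**.

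By induction on subformulae, a chain is a model if and only if it has an annotation. The *type* of a state consists of its letter and the subformulae whose sets contain it. There are finitely many types.

### A.1 Arbitrary formulae

*Theorem 3.* Let $\phi$ specify $\mu$. For a word $w$ and a rational $q$, we have $\mu(w)>q$ if and only if the corresponding inequality holds in some model. The same is true of $\mu(w)\le q$. So $\{(w,q)\mid\mu(w)>q\}$ is hyperarithmetical, and $\mu$ is computable from it. ∎

*Theorem 1.* Let $\phi$ specify $M$. By [5], every satisfiable PCTL formula $\psi$ has a model in which each state has at most $|\psi|+2$ successors. Hence, for some $k$, there is a $k$-ary presentation $T$ whose chain is a model of $\phi$.

The *theory* of a node of $T$ is the set of formulae true there that use only visible propositions, Boolean connectives and **X**. Two nodes of the reduct are bisimilar if and only if they have the same theory [1, 21]. We order theories lexicographically, using a fixed enumeration of formulae.

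Define a presentation $\mathrm{can}(T)$ and a map $c$ from its nodes to those of $T$, beginning with $c(\varepsilon)=\varepsilon$. The node $u$ gets the visible letter of $c(u)$. List in increasing order the $m\le k$ theories that $c(u)$ reaches in one step with positive probability. For $i\le m$, let $p_u(i)$ be the probability of the $i$th theory, and let $c(ui)$ be the first successor with that theory. For $i>m$, put $p_u(i)=0$ and $c(ui)=c(u1)$.

Relating $u$ to the class of $c(u)$ shows that the chain of $\mathrm{can}(T)$ is bisimilar to $M$. By induction on $u$, the theory of $c(u)$ depends only on $M$. Thus $\mathrm{can}(T)$ is the same for all choices of $T$.

The truth of a formula in a theory is a finite Boolean combination of comparisons of finite sums of probabilities with rationals. So $\mathrm{can}(T)$ is uniformly computable from a fixed finite Turing jump of $T$. Each statement "$u$ has the letter $a$" or "$p_u(i)>q$" holds if and only if it holds in $\mathrm{can}(T)$ for some $k$-ary model $T$, and the same is true of its negation. The set of true statements is therefore hyperarithmetical, and it computes the presentation. ∎

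*Theorem 4.* A word $\tau$ belongs to $K$ if and only if the Dirac measure on $\tau$ is in $\mathrm{Law}(\phi)$. This says that there is a model in which the visible trace of every finite path from $s_0$ is a prefix of $\tau$. That is a $\Sigma^1_1$ condition. ∎

*Theorem 5.* For each type $\theta$, let $C_\theta$ be the set of vectors attained by annotated chains whose initial state has type $\theta$. These sets are $\Sigma^1_1$, and their union is $\mathrm{Val}(\phi)$.

Given two such chains, add to their disjoint union a fresh initial state of type $\theta$. Let its transition distribution be a convex combination of the two initial ones. Each probability in the annotation conditions for this state is the same convex combination of the two old values. So the result is an annotated chain, and $C_\theta$ is convex. ∎

### A.2 Safety formulae

Now let $\phi$ be a safety formula.

**Lemma 5.** *There is a $k$ such that the transition matrix of any annotated chain can be changed so that each state has at most $k$ successors. The change adds no transitions, keeps the annotation valid, and preserves the distribution of the next letter in each state.*

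*Proof.* Let $y(t)$ list the indicator vector of the type of $t$ and the probabilities $x(t)=\mathbb P_t([\psi]\,\mathbf W\,[\xi])$ for all weak untils of $\phi$. Its dimension $d$ depends only on $\phi$ and the alphabet. By Lemma 1 and Carathéodory's theorem, $\bar y(s)$ is a convex combination of the vectors of at most $d+1$ successors of $s$. Use the coefficients as the new transition probabilities.

The distribution of the next type is unchanged. Each old function $x$ still equals $1$ on $[\xi]$, equals $\bar x$ on $[\psi]\setminus[\xi]$, and equals $0$ elsewhere. The new probability of the weak until is the greatest solution of these equations in $[0,1]^S$. It is therefore at least $x$. ∎

Let $\mathcal P$ be the set of annotated $k$-ary presentations, with the annotation conditions imposed on all nodes. Each chain given by Lemma 5 yields an element of $\mathcal P$: unfold it, and fill the missing directions with copies of a sibling, at probability zero.

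The set $\mathcal P$ is an effectively closed subset of a computably compact product of finite sets and simplices. This is because all thresholds are non-strict, and the probability of a weak until is the infimum of its finite-horizon versions, which are polynomials in the transition probabilities.

We use two standard facts [25]. A computable image of such a set in a finite or countable power of $[0,1]$ is effectively closed. An effectively closed singleton in such a power consists of a computable point. In particular, the set $\mathcal L$ of visible laws of elements of $\mathcal P$ is effectively closed.

*Theorem 3.* If $\phi$ specifies $\mu$, then $\mathcal P$ is non-empty and $\mathcal L=\{\mu\}$. Hence $\mu$ is computable. ∎

*Theorem 4.* Lemma 5 adds no transitions, so it preserves Dirac laws. Thus $\tau\in K$ if and only if the Dirac measure on $\tau$ is in $\mathcal L$. This is a $\Pi^0_1$ condition. ∎

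*Theorem 5.* By Lemma 5, $C_\theta$ is a computable image of the set of elements of $\mathcal P$ whose root has type $\theta$. Hence it is $\Pi^0_1$. ∎

## B Proof of Theorem 6

Let the automaton have a state set $I$, an alphabet $\Delta$, stochastic matrices $B_a$ for $a\in\Delta$, and an initial distribution $\iota$, written as a row vector. Put $f_i=1/8$ for accepting states and $f_i=-1/8$ for the others. A word $w$ is accepted with probability greater than $1/2$ if and only if $\iota B_wf>0$. We write $\mathbf 1$ for the all-ones vector.

**The formula.** Every letter has a phase in $\mathbb Z_4$ and a dial. It is either a *live* letter, with a *mode* in $\Delta\cup\{\dashv\}$, or an *exit* letter, with numbers $e\in\{\pm1/4\}^I$ and $g\in\{\pm1/4\}$. In the following ballots, all values that are not listed are $-1$.

For a live letter $\lambda$ of phase $j$ and for $i\in I$, define the *inner ballot* $(\alpha_\lambda,V_{\lambda,i})$ as follows.

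- If $\lambda$ has mode $a\in\Delta$, then $\alpha_\lambda$ holds in $\lambda$ and in the live letters of phase $j+1$. The value is $-e_i-g$ on exit letters of phase $j+1$, $(B_ae)_i$ on exit letters of phase $j+2$, and $0$ on live letters of phase $j+2$.
- If $\lambda$ has mode $\dashv$, then $\alpha_\lambda=\lambda$. The value is $f_i-e_i-g$ on exit letters of phase $j+1$.

Let $V_{\rm out}$ be $g$ on all exit letters. Let $V_{\rm in}$ be $\iota e$ on exit letters of phase $1$, and $0$ on live letters of phase $1$. Put
$$\psi:=\bigvee_{\lambda\text{ live}}\Big(\lambda\wedge\bigwedge_{i\in I}\langle\alpha_\lambda,V_{\lambda,i}\rangle_>\Big),$$
$$\phi:=\langle\psi,V_{\rm out}\rangle_>\;\wedge\bigvee_{\lambda\text{ live, of phase }0}\big(\lambda\wedge\langle\lambda,V_{\rm in}\rangle_>\big).$$
This is a $\mathbf U_{>1/2}$-formula of depth two. We call $(\psi,V_{\rm out})$ the *outer ballot* and $(\lambda,V_{\rm in})$ the *initial ballot*. All votes are at most $3/4$, and outer votes are at most $1/4$.

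**An accepted word gives a finite model.** Let $w=a_0\cdots a_{n-1}$ satisfy $\iota B_wf>0$, and put $a_n={\dashv}$. For a rational $\epsilon$ with $0<\epsilon\le1/48$, define
$$u^n=f-2\epsilon\mathbf 1,\qquad u^m=\tfrac12B_{a_m}u^{m+1}-2\epsilon\mathbf 1\quad(m<n).$$
Then $\|u^n\|_\infty\le1/6$, and $\|u^m\|_\infty\le1/8$ for $m<n$. Moreover, $\iota u^0\ge2^{-n}\iota B_wf-4\epsilon$. Choose $\epsilon$ so that this is positive.

Level $m$ of the model, for $0\le m\le n$, consists of one live state for each dial, with phase $m\bmod4$ and mode $a_m$. The initial state is on level $0$. From level $m<n$, the chain moves to level $m+1$ with probability $1/2$. Otherwise, and always from level $n$, it moves to an absorbing exit state of phase $m+1$.

The new dial is uniform and independent of everything else. The exit letter is distributed so that, in one step from level $m$,
$$\mathbb E[e\cdot1_{\rm exit}]=u^m,\qquad\mathbb E[g\cdot1_{\rm exit}]=\epsilon.$$
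The bounds above make this possible.

The expected inner votes are $-u^m_i-\epsilon+\frac12(B_{a_m}u^{m+1})_i=\epsilon$ on level $m<n$, and $f_i-u^n_i-\epsilon=\epsilon$ on level $n$. By Lemma 2, all live states satisfy $\psi$. The expected outer vote is then $\sum_{m\le n}2^{-m}\epsilon>0$, and the expected initial vote is $\iota u^0>0$. By Lemma 2 again, the chain is a model.

**Otherwise there is no model.** Suppose that $\iota B_wf\le0$ for all $w$, and consider any chain. For a run from a live state $s$ of phase $j$, let $t$ be its first state whose letter differs from that of $s$. We distinguish four *outcomes* and define a random vector $Y\in\mathbb R^I$.

| Outcome | Description | $Y$ |
|---|---|---|
| 1 | $t$ is an exit state of phase $j+1$ | $e(t)$ |
| 2 | $t$ is a live state of phase $j+1$ | $0$ |
| 3 | $t$ has phase $j+2$ | $-\mathbf 1$ |
| 4 | $t$ has phase $j$ or $j+3$, or does not exist | $\frac34\mathbf 1$ |

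Let $u(s)=\mathbb E_sY$, let $o(s)$ be the expected outer vote from $s$, and put
$$h(s)=u(s)+o(s)\mathbf 1.$$
Let $\eta(s)$ be the probability of outcome 1, and let $Q(s,t)$ be the probability of outcome 2 with the state $t$. We claim that, componentwise,
$$h(s)\le\begin{cases}0&\text{if }s\not\models\psi,\\ \eta(s)f&\text{if }s\models\psi\text{ and }s\text{ has mode }\dashv,\\ \sum_tQ(s,t)B_ah(t)&\text{if }s\models\psi\text{ and }s\text{ has mode }a.\end{cases}\tag{3}$$

In the first case, $o(s)=-1$ and $u(s)\le\frac34\mathbf 1$, so the claim holds.

Now let $s\models\psi$, and fix $i\in I$. Let $J$ be the sum of three terms: the vote of the $i$th inner ballot of $s$, the number $Y_i$, and the outer vote. By Lemma 2, $h_i(s)<\mathbb E_sJ$. We bound $J$ in each outcome.

- In outcome 1, the outer vote is $g(t)$ or $-1$. So $J\le0$ in mode $a$, and $J\le f_i$ in mode $\dashv$.
- In outcome 3, $J\le\frac34-1+\frac14=0$.
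- In outcome 4, the inner vote is $-1$, so $J\le-1+\frac34+\frac14=0$.
- In outcome 2 and mode $\dashv$, the inner vote is $-1$, so $J\le0$.

It remains to treat outcome 2 in mode $a$. Consider the rest of the run, from $t$ onwards, and its vector $Y'$. If its outcome is 1, 2 or 3, then the inner vote of $s$ is $(B_ae)_i$, $0$ or $-1$, respectively. If its outcome is 4, that vote is at most $3/4$. Since $B_a$ is stochastic, the vote is at most $(B_aY')_i$ in all four cases.

The outer vote from $s$ is either $-1$ or the outer vote from $t$. By the strong Markov property, the conditional expectation of $J$ given $t$ is at most
$$(B_au(t))_i+o(t)=(B_ah(t))_i.$$
This proves (3).

For live states, define
$$H(s)=\max\Big(0,\;\sup_{w\in\Delta^*}\iota B_wh(s)\Big).$$
By (3) and our assumption on the automaton, $H(s)\le\sum_tQ(s,t)H(t)$.

A run that never visits an exit state has outer vote $-1$. Hence $o(t)\le2\,\mathbb P_t(\mathbf F\,\mathit{exit})-1$. Together with $u(t)\le\mathbf 1$, this gives $H(t)\le2\,\mathbb P_t(\mathbf F\,\mathit{exit})$. Each step of $Q$ takes at least one transition and passes through live states only. Iterating $n$ times, we obtain
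$$H(s)\le2\,\mathbb P_s(\text{the first exit state occurs at a finite time greater than }n).$$
The right-hand side tends to $0$. Therefore $\iota h(s)\le0$ for every live state $s$.

Finally, suppose that $s_0\models\phi$. Then $s_0$ is live, and in each of the four outcomes the initial vote is at most $\iota Y$. Lemma 2 gives $\iota u(s_0)>0$ and $o(s_0)>0$. Thus $\iota h(s_0)>0$, a contradiction. ∎
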